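\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}
\title{Fox's Trapezoidal Conjecture Holds Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_0,\dots,a_d$ be the absolute values of the coefficients of the Alexander polynomial of an alternating link. Fox's trapezoidal conjecture predicts that $a_k\le a_{k+1}$ for all $k<d/2$. We prove each of these inequalities, for every alternating link, up to a factor which depends only on $d$ and tends to one as $d\to\infty$. We also prove an asymptotic form of Stoimenow's log-concavity conjecture. Finally, we prove Fox's inequality exactly unless $a_k$ is within a subexponential factor of $1$ or of the determinant. Our main tool is the isoperimetric inequality for convex bodies.
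\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented, non-split alternating link. Crowell \cite{cro59} and Murasugi \cite{mur58} showed that, up to a unit, its Alexander polynomial has the form
$$
\Delta_K(-t)=a_0+a_1t+\dots+a_dt^d,\qquad a_k=a_{d-k}\ge 0,\quad a_0>0,
$$
where $d$ is the first Betti number of a minimal genus Seifert surface. Thus $d$ is twice the genus when $K$ is a knot. We write $c$ for the crossing number of $K$ and $\det K=\sum a_k$ for its determinant. This paper concerns the shape of the sequence $(a_k)$.

\subsection{The conjectures of Fox and Stoimenow}

The following problem dates from 1962.

\begin{conj}[\cite{fox62}]\label{conj:fox}
The sequence $(a_k)$ is trapezoidal: for some $i\le d/2$,
$$a_0<\dots<a_i=\dots=a_{d-i}>\dots>a_d.$$
\end{conj}

Stoimenow later proposed a stronger statement.

\begin{conj}[\cite{sto05}]\label{conj:lc}
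The sequence $(a_k)$ is positive and log-concave. That is, the ratio $a_{k+1}/a_k$ is non-increasing in $k$.
\end{conj}

Most progress has come from restricting the link. Conjecture \ref{conj:fox} is known for two-bridge links \cite{har79}, for a family of algebraic links \cite{mur85}, and for knots of genus at most four \cite{sto16}. Hafner, M\'esz\'aros and Vidinas \cite{hmv24} proved log-concavity for special alternating links; see \cite{kmp25,gy26a,gy26b} for other proofs and for generalizations to vector arrangements. Azarpendar, Juh\'asz and K\'alm\'an \cite{ajk24} treat certain Murasugi sums of special alternating links (see also \cite{msv25}) and links with one dominant twist region. For arbitrary alternating links, they obtain inequalities which fall short of Fox's by a multiplicative factor. More recently, Boninger \cite{bon26} refined $\Delta_K$ to a four-variable invariant of all alternating links, and extracted trapezoidal sequences from two of its specializations. For non-special links, those sequences are in general different from $(a_k)$.

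Our main theorem applies to the sequence $(a_k)$ itself, at every index and for every alternating link.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every alternating link with $d\ge2$ and every $0\le k<d/2$,
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle a_k\le\Big(1+C\,\frac{\sqrt{\log d}}{d^{1/4}}\Big)\,a_{k+1}$, and
\item $a_0+a_1+\dots+a_k\le 20d^2\,a_{k+1}$.
\end{enumerate}
\end{thm}

To our knowledge, (i) is the first general bound on $a_k/a_{k+1}$ which tends to one. Part (ii) limits how far the errors in (i) can accumulate. Conjecture \ref{conj:fox} would give (ii) with $k+1$ in place of $20d^2$.

We prove similar statements in the direction of Conjecture \ref{conj:lc}.

\begin{thm}\label{thm:lc}
Let $K$ be an alternating link with $c\ge2$ crossings.
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $C$ such that, whenever $k=\theta i+(1-\theta)j$ with $0\le\theta\le1$,
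$$a_k\ge e^{-C\sqrt c\,\log c}\;a_i^{\theta}\,a_j^{1-\theta}.$$
\item Let $\eps>0$. If $c$ is sufficiently large in terms of $\eps$, then
$$\frac{a_{k+1}}{a_k}\le(1+\eps)\frac{a_{j+1}}{a_j}\qquad\text{for all }\ \eps c\le j\le k\le d-1-\eps c.$$
\end{enumerate}
\end{thm}

For a wide range of coefficients the error can be removed altogether.

\begin{thm}\label{thm:exact}
There is an absolute constant $C$ with the following property. Let $K$ be an alternating link with $c\ge 2$ crossings, and put $H=\exp(Cc^{5/6}\log c)$. If $k<d/2$ and
$$H\le a_k\le \frac{\det K}{H},$$
then $a_k<a_{k+1}$.
\end{thm}

The determinant is exponentially large in $c$ for many links, for instance for prime diagrams whose twist regions have bounded length. For such links we obtain a positive proportion of Fox's inequalities.

\begin{cor}\label{cor:linear}
For each $\eps>0$ there is $\delta>0$ such that, if $c$ is sufficiently large and $\det K\ge e^{\eps c}$, then $a_k<a_{k+1}$ for all $c^{9/10}\le k\le\delta c$.
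\end{cor}

We do not prove either conjecture in full. In particular, near the top of the sequence, where Conjecture \ref{conj:fox} allows a plateau, our estimates do not determine the sign of $a_{k+1}-a_k$.

\subsection{Overview}

Crowell expressed $\Delta_K(-t)$ as a weighted count of arborescences in a digraph. We observe that his weights can be rescaled to a circulation for every alternating diagram, special or not. The arborescences then triangulate a convex polytope, as in work of T\'othm\'er\'esz \cite{tot22} and K\'alm\'an--Murakami \cite{km17}, and neighboring simplices have consecutive degrees. A deep dip in the sequence $(a_k)$ would therefore be a bottleneck in a convex body, which isoperimetry forbids. This use of isoperimetry follows Karzanov and Khachiyan's treatment of linear extensions \cite{kk91}. It leads to Theorems \ref{thm:main} (ii) and \ref{thm:lc} (i).

To pass from these coarse bounds to ratios of consecutive coefficients, we group Kauffman states into cubes of independent clock moves. Each cube contributes a shifted power of $1+t$, so a small dip would force a deep one. This works whenever $a_k$ is large, because few states admit only a few clock moves. Two further arguments cover the case where $a_k$ is small.

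\subsection{Outline}

Section \ref{sec:back} fixes notation and reduces the number of crossings to $O(d)$. Sections \ref{sec:iso} and \ref{sec:lc} contain the convexity arguments, Section \ref{sec:cubes} treats clock moves, and Section \ref{sec:few} treats small coefficients. We finish the proofs in Section \ref{sec:proofs}.

\section{Background and Conventions}\label{sec:back}

\begin{conv}
Diagrams are oriented, connected and alternating. Constants implied by $O(\cdot)$ are absolute. For Laurent polynomials, $F\preceq F'$ means that $F'-F$ has non-negative coefficients.
\end{conv}

\subsection{Diagrams and Seifert graphs}

For a diagram $D$ we write $A_D(t)=\sum a_kt^k$ and $\det D=A_D(1)$. If $D$ has $n$ crossings and $s$ Seifert circles, then $d=n-s+1$ \cite{cro59,mur58}. An \emph{edge} of $D$ is an arc between consecutive crossings, and $D/x$ denotes the oriented resolution of a crossing $x$.

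A diagram with at least two crossings is \emph{prime} if no simple closed curve meeting it transversely in two points has crossings on both sides. The two Tait graphs of a prime diagram have no loops or cut vertices. A \emph{family} is a list of $f$ prime diagrams. Its polynomial $A$ is the product of the polynomials of its members, and $n$ and $s$ denote its total numbers of crossings and Seifert circles, so that $d=n-s+f$. Every diagram decomposes into a family with the same polynomial and no more crossings. Conversely, connected sum turns a family into a diagram with the same polynomial and the same number of crossings.

The \emph{Seifert graph} $\Gamma$ has the Seifert circles as vertices and the crossings as edges. It is planar and bipartite. The \emph{level} of a Seifert circle is the winding number of $D$ around points just to its left. When a crossing is drawn with both strands pointing up, the circles on its right and left have levels $\ell$ and $\ell+1$ for some $\ell$, which we call the level of the crossing. We use four standard facts.
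\begin{enumerate}[label=(S\arabic*)]
\item All crossings on a cycle of $\Gamma$ have the same level. Indeed, each Seifert circle separates the plane, so the cycle stays in one complementary region of the circles.
\item Two crossings on a Seifert circle have the same sign if and only if they lie on the same side of it.
\item If a Seifert circle has crossings on both sides, and those on each side are consecutive, then $D$ is not prime. To see this, push the circle slightly away from each of its crossings.
\item The coefficient $a_0$ is multiplicative over the blocks of $\Gamma$ \cite{mur63,crom89}. A bridge contributes $1$, and a cycle of length $2r$ contributes $r$.
\end{enumerate}

\subsection{Kauffman states}

We follow \cite{kau83}; see also \cite[Section 2]{bon26}. Fix a \emph{root edge} of $D$, and \emph{star} the two regions beside it. A \emph{state} $\sigma$ marks one corner at each crossing, so that every unstarred region receives exactly one marker and the starred regions receive none.

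Draw a crossing with both strands pointing up. Its top corner has weight equal to half the sign of the crossing, its bottom corner has the opposite weight, and its two side corners have weight $0$. Let $\deg\sigma$ be $d/2$ plus the total weight of the marked corners. For any root edge,
\begin{equation}\label{eq:states}
A_D(t)=\sum_\sigma t^{\deg\sigma}.
\end{equation}
A state of a family consists of a state of each member, and \eqref{eq:states} holds for families as well.

States correspond to spanning trees of either Tait graph: the marker of a region lies on the first edge of its tree path to the starred region. In particular $\det D\le2^n$. States also correspond to the ways of smoothing all crossings to get a single curve. In this correspondence a crossing receives the unoriented smoothing exactly when its marker has weight $0$, and we call such crossings \emph{neutral}. Hence the neutral crossings of a state form a connected spanning subgraph of $\Gamma$, and every spanning tree of $\Gamma$ arises in this way.

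Consider a state of degree $k$ of a family, and let $n_+$, $n_-$ and $n_0$ count its markers of weight $\frac12$, $-\frac12$ and $0$. Then
\begin{equation}\label{eq:counts}
n_+-n_-=2k-d,\qquad n_0=s-f+2k-2n_+.
\end{equation}
Since $n_0\ge s-f$, it follows that
\begin{equation}\label{eq:low}
n_+\le k,\qquad n_0\le s+2k.
\end{equation}

\begin{lemma}\label{lem:resolve}
Suppose $D/x$ is connected, and fix any root edge. Let $N_x$ and $P_x$ be the parts of the sum \eqref{eq:states} in which the marker at $x$ has weight $-\frac12$ and $\frac12$ respectively. Then $A_{D/x}\preceq A_D$ and $tN_x+P_x\preceq A_D$.
\end{lemma}

\begin{proof}
Resolving $x$ merges the two distinct regions at its top and bottom corners. Each state of $D/x$ extends uniquely to a state of $D$ marking one of these corners, and every such state of $D$ arises in this way. The degree of $A_{D/x}$ is $d-1$, so
$$A_{D/x}=N_x+t^{-1}P_x.$$
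The left side is independent of the root edge. By starring a suitable region we can make either summand vanish. Therefore $A_{D/x}\preceq A_D$ and $tA_{D/x}\preceq A_D$.
\end{proof}

\subsection{Lean diagrams}

A prime diagram is \emph{lean} if, whenever a Seifert circle meets exactly two crossings, both lead to the same circle. A family is lean if its members are. The next lemma is a form of Stoimenow's reduction to generators \cite{sto16}.

\begin{lemma}\label{lem:lean}
For any diagram $D$, the polynomial $A_D$ is a sum of polynomials of lean families, each of degree $d$. A lean family has $d\le n\le4d$.
\end{lemma}

\begin{proof}
We induct on the number of crossings, and may assume $D$ is prime but not lean. Take a Seifert circle with just two crossings $x$ and $y$, leading to different circles. By (S3) it bounds a bigon. Let $D'$ be the result of changing $x$ and removing the bigon by a Reidemeister II move. This diagram is alternating, and its Seifert graph is $\Gamma$ with $x$ and $y$ contracted. So $D'$ is connected and $A_{D'}$ has degree $d$.

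The skein relation gives $A_D=\pm A_{D'}\pm(1+t)A_{D/x}$. Deletion and contraction in the Tait graph give $\det D=\det D'+2\det(D/x)$, so both signs are positive. As $1+t$ is the polynomial of the Hopf diagram, which is lean, the first claim follows by induction.

The second claim is clear for the Hopf diagram. In any other lean diagram, the $s_2$ circles with two crossings give independent $2$-cycles of $\Gamma$, so $s_2\le d$. Then $2n\ge3s-s_2\ge3(n-d)-d$, so $n\le 4d$.
\end{proof}

\section{An Isoperimetric Inequality for the Alexander Polynomial}\label{sec:iso}

\subsection{Crowell's weights as a circulation}

\begin{defn}
A \emph{leveled digraph} is a connected digraph $G=(V,E)$ with an integer level $\ell(e)$ on each edge, in which every vertex is of one of two types. An \emph{ordinary vertex} has one incoming and one outgoing edge, of the same level. A \emph{branch vertex} has one incoming and one outgoing edge at each of two consecutive levels.
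\end{defn}

An \emph{arborescence} is a spanning tree directed toward a fixed root $r$. Put
$$\tau_G(t)=\sum_T t^{\deg T},\qquad \deg T=\sum_{e\in T}\ell(e),$$
where the sum is over arborescences. The weights $w_e=t^{\ell(e)}$ form a circulation, so the weighted Laplacian of $G$ has zero row and column sums. By the matrix-tree theorem, $\tau_G$ does not depend on $r$.

Given a diagram $D$, let $G_D$ be its underlying four-valent graph, with each edge directed from its undercrossing end to its overcrossing end. Give each edge the level of the Seifert circle containing it.

\begin{lemma}\label{lem:crowell}
The digraph $G_D$ is leveled, and $\tau_{G_D}$ equals $A_D$ times a power of $t$.
\end{lemma}

\begin{proof}
At a crossing of level $\ell$, each of the two Seifert circles uses one half of the overstrand and one half of the understrand. So the crossing is a branch vertex. Whatever its sign, the outgoing edge to the left of the overstrand has level $\ell+1$, and the one to the right has level $\ell$. Crowell's formula \cite{cro59} states that $\Delta(-t)$ is, up to a unit, the weighted count of arborescences when these two edges have weights $t$ and $1$. An arborescence uses one outgoing edge at each vertex other than $r$, so the two counts differ by a power of $t$.
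\end{proof}

\subsection{The polytope}

We use the following theorem of Dyer and Frieze.

\begin{thm}[\cite{df91}; see also \cite{ls93}]\label{thm:df}
Let $P$ be a convex body of diameter at most $2$ in a finite-dimensional normed space. If $S_1,S_2\subset P$ are measurable sets at distance at least $\eps$, then
$$\min(\vol S_1,\vol S_2)\le\eps^{-1}\vol\big(P\setminus(S_1\cup S_2)\big).$$
\end{thm}

\begin{prop}\label{prop:iso}
Let $G$ be a leveled digraph with at most $2n$ edges, and write $\tau_G=\sum p_jt^j$. Fix $t>0$, and let $\rho=\max_e w_e/\min_e w_e$. Then for every $k$,
$$\min\Big(\sum_{j<k}p_jt^j,\ \sum_{j\ge k}p_jt^j\Big)\le n(n+1)\,\rho\,p_kt^k.$$
\end{prop}

\begin{proof}
For $h\in\R^V$, define $dh\in\R^E$ by $dh(e)=h(\text{head of }e)-h(\text{tail of }e)$. Let $W$ be the quotient of $\R^E$ by all such vectors. There are at most $n$ branch vertices, so $N=\dim W\le n+1$. Because $w$ is a circulation, the functional $\langle w,\cdot\rangle$ descends to $W$. Let $P\subset W$ be the image of the simplex $\{u\ge0,\ \langle w,u\rangle\le1\}$. For an arborescence $T$, let $P_T$ be the image of the face on which $u|_T=0$.

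The simplices $P_T$ triangulate $P$. For unit weights this is due to T\'othm\'er\'esz \cite{tot22}; here is a direct argument. Given $u\ge0$, let $h(v)$ be the directed distance from $v$ to $r$ with edge lengths $u$. Then $u+dh$ is non-negative and vanishes on an arborescence of shortest paths, so the $P_T$ cover $P$. Next, suppose $u$ and $u+dh$ are non-negative, with $h(r)=0$. Their distance functions differ by $h$, so if both vanish on arborescences then $h=0$. Thus $P_T\cap P_{T'}$ is a common face of codimension $|T\setminus T'|$.

Each class in $W$ has a unique representative vanishing on $T$, whose entries $x_e$, for $e\notin T$, are coordinates on $W$. These identify the image of $\Z^E$ with $\Z^{E\setminus T}$. Hence $\vol P_T$ is proportional to $\prod_{e\notin T}w_e^{-1}$, and we may normalize so that $\vol P_T=t^{\deg T}$.

Give $W$ the quotient of the norm $\sum w_e|u_e|$. Then $P$ has diameter at most $2$. Each coordinate $x_e$ is a signed sum of entries of $u$ around a fundamental cycle, so $|w_ex_e|\le\rho\|x\|$.

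Let $S_1$ be the union of the $P_T$ with $\deg T<k$, and let $S_2$ be the set of points of $P$ at distance at least $\eps$ from $S_1$. Apart from a set whose volume is at most a constant times $\eps^2$ as $\eps\to0$, each remaining point lies in some $P_{T'}$ with $\deg T'\ge k$, within $\eps$ of a simplex $P_T\subset S_1$ which shares a facet with $P_{T'}$. In that case $T$ and $T'$ differ only in the outgoing edge at one branch vertex. Therefore $\deg T'=k$, and each $T'$ has at most $n$ such neighbors $T$.

In the coordinates of $T'$, the shared facet is $\{x_e=0\}$ for some $e$, and $P_T\subset\{x_e\le0\}$. So the points in question satisfy $w_ex_e\le\rho\eps$, and they fill at most a fraction $N\rho\eps$ of $P_{T'}$. Now apply Theorem \ref{thm:df} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The inequality is linear in $A_D$, so by Lemma \ref{lem:lean} we may assume $D$ has $n\le4d$ crossings. Symmetry gives $\sum_{j\le k}a_j\le\sum_{j>k}a_j$. By Proposition \ref{prop:iso} with $t=1$, the first sum is at most $4d(4d+1)a_{k+1}\le 20d^2a_{k+1}$.
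\end{proof}

In particular, we recover the classical fact that every $a_k$ is positive.

\section{Approximate Log-Concavity}\label{sec:lc}

When $t\ne1$, the factor $\rho$ in Proposition \ref{prop:iso} is exponential in the number of levels. We will cut $G_D$ into pieces with few levels. Throughout this section $D$ has $n\ge2$ crossings.

\subsection{Splitting vertices}

To \emph{split} a branch vertex $x$ with levels $\ell$ and $\ell+1$ is to replace it by two ordinary vertices $x^0$ and $x^1$, carrying the edges of level $\ell$ and $\ell+1$ respectively.

\begin{lemma}\label{lem:split}
Let $G$ be a component of a digraph obtained from $G_D$ by splitting vertices, and let $G'$ be the result of splitting a further vertex $x$ of $G$, with levels $\ell$ and $\ell+1$.
\begin{enumerate}[label=(\roman*)]
\item If $G'$ has two components $G_1$ and $G_2$, then $\tau_G=\tau_{G_1}\tau_{G_2}$.
\item If $G'$ is connected, put $F=\frac12(1+t)t^{-\ell-1}\tau_{G'}$. Then $F\preceq\tau_G$, and $\tau_G(t)\le8nF(t)$ for all $t>0$.
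\end{enumerate}
\end{lemma}

\begin{proof}
Arborescences of $G$ rooted at $x$ are the same as spanning forests of $G'$ directed toward the two roots $x^0$ and $x^1$. This proves (i).

For (ii), take an arborescence of $G'$ rooted at $x^0$ and delete the edge leaving $x^1$. This is an injection into the set of such forests, so $t^{-\ell-1}\tau_{G'}\preceq\tau_G$. Exchanging $x^0$ and $x^1$ gives $t^{-\ell}\tau_{G'}\preceq\tau_G$. Averaging, $F\preceq\tau_G$.

Now fix $t>0$. Let $L$ be the Laplacian of $G'$ with the row and column of $x^0$ removed. Let $\phi$ be the $x^1$ column of $L^{-1}$, extended by $\phi(x^0)=0$. The matrix-tree theorem gives $\phi(x^1)=\tau_G(t)/\tau_{G'}(t)$. Since $w$ is a circulation,
$$\phi(x^1)=\phi^\top L\phi=\tfrac12\sum_e w_e\,d\phi(e)^2.$$
By (S1), $x^0$ and $x^1$ are joined in $G'$ by a path $\gamma$ using only levels $\ell$ and $\ell+1$. The Cauchy--Schwarz inequality along $\gamma$ gives $\phi(x^1)^2\le2\phi(x^1)\sum_{e\in\gamma}w_e^{-1}$. Hence $\phi(x^1)\le4n(1+t)t^{-\ell-1}$.
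\end{proof}

The next lemma bounds the values of $t$ that we need to consider.

\begin{lemma}\label{lem:roots}
There is an absolute constant $C_1$ such that, for a leveled digraph $G$ with at most $2n$ edges, the unique largest term of $\tau_G(t)$ is the one of lowest degree when $0<t\le n^{-C_1}$, and the one of highest degree when $t\ge n^{C_1}$.
\end{lemma}

\begin{proof}
Negating all levels exchanges the two claims, so we prove the first. The degrees occurring in $\tau_G$ differ by at most $n$. By Vieta's formulas, it is enough to show that the nonzero complex roots of $\tau_G$ have modulus at least $n^{-O(1)}$.

The Laplacian is $L(t)=\sum t^\ell L_\ell$, where $L_\ell$ is the unweighted Laplacian of the edges of level $\ell$. There are at most $2n$ levels, and $\|L_\ell\|\le2$. Let $U_\ell\subset\R^V$ consist of the functions $\phi$ such that $d\phi$ vanishes on all edges of level less than $\ell$. Put $W_\ell=U_\ell\cap U_{\ell+1}^\perp$, with orthogonal projection $\Pi_\ell$. The sum of the $W_\ell$ is the orthogonal complement of the constants, and on this space $L(t)$ has determinant $|V|\,\tau_G(t)$.

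Both $L_\ell$ and its transpose vanish on $W_i$ for $i>\ell$. Multiplying $L(t)$ on both sides by $\sum t^{-i/2}\Pi_i$ therefore gives
$$\sum_{i,j\le\ell}t^{\ell-(i+j)/2}\,\Pi_iL_\ell\Pi_j=\sum_\ell\Pi_\ell L_\ell\Pi_\ell+O(n^3|t|^{1/2})\qquad(0<|t|\le1).$$
A function $\phi\in W_\ell$ sums to zero on each component of the spanning subgraph formed by the edges of level at most $\ell$. So
$$\phi^\top L_\ell\phi=\tfrac12\sum_{\ell(e)\le\ell}d\phi(e)^2\ge\frac{|\phi|^2}{2|V|^2}.$$
Thus the main term has an inverse of norm $O(n^2)$, and $\tau_G(t)\ne0$ when $|t|$ is at most a small multiple of $n^{-10}$.
\end{proof}

\subsection{Every coefficient is nearly dominant}

\begin{prop}\label{prop:tilt}
There are numbers $0<t_0\le t_1\le\dots\le t_d$ and $\Lambda=\exp(O(\sqrt n\log n))$ such that
$$A_D(t_k)\le\Lambda\,a_kt_k^k\qquad(0\le k\le d).$$
\end{prop}

\begin{proof}
Let $M=\lceil\sqrt n\,\rceil$. Some residue class modulo $M$ contains the levels of only $m\le\sqrt n$ crossings. Split these crossings one at a time. By Lemmas \ref{lem:crowell} and \ref{lem:split}, we obtain a Laurent polynomial $F$ with
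\begin{equation}\label{eq:sandwich}
F\preceq A_D,\qquad A_D(t)\le(8n)^mF(t)\quad\text{for all }t>0.
\end{equation}
In particular, the lowest and highest degrees of $F$ are $0$ and $d$. Moreover $F=F_0F_1\cdots F_m$ where, up to positive monomial factors, each $F_i$ is either $1+t$ or the polynomial of a leveled digraph with at most $M$ levels.

For $t>0$, let $\mu_i(t)$ be the value of the largest term of $F_i(t)$. Let $I_i(t)$ be the smallest interval of integers containing the degrees of all terms with this value. The interval $I(t)=\sum_iI_i(t)$ moves monotonically with $t$, and at each jump it contains both one-sided limits. By Lemma \ref{lem:roots} it moves from $\{0\}$ to $\{d\}$ as $t$ runs through $[n^{-C_1},n^{C_1}]$. We may therefore choose $t_0\le\dots\le t_d$ in this range with $k\in I(t_k)$.

Fix $k$ and put $t=t_k$. Write $k=\sum k_i$ with $k_i\in I_i(t)$, so that all but at most one of the $k_i$ are endpoints of their intervals. If $k_i$ is an endpoint, the term of $F_i(t)$ of degree $k_i$ equals $\mu_i(t)$. For the exceptional index, Proposition \ref{prop:iso} shows that this term is at least $\mu_i(t)/(n(n+1)n^{C_1M})$. Each $F_i$ has at most $n+1$ terms, so
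$$a_kt^k\ge\frac{\prod_i\mu_i(t)}{n(n+1)n^{C_1M}}\ge\frac{F(t)}{(n+1)^{m+3}\,n^{C_1M}}.$$
The result now follows from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc} (i)]
Take an alternating diagram with $n=c$. With $t=t_k$,
$$a_i^\theta a_j^{1-\theta}t^k=(a_it^i)^\theta(a_jt^j)^{1-\theta}\le A_D(t)\le\Lambda a_kt^k.$$
Dividing by $\Lambda t^k$ gives the claim.
\end{proof}

The same argument applies to any diagram or family. Comparing $a_k$ with $a_0\ge1$ and with a largest coefficient of index at least $d/2$, we obtain
\begin{equation}\label{eq:large}
\log a_k\ge\frac kd\,\log A(1)-O(\sqrt n\log n)\qquad(k\le d/2).
\end{equation}

\section{Cubes of Clock Moves}\label{sec:cubes}

\subsection{Movable edges}

Fix a family with $n$ crossings, and a root edge in each member. A marker \emph{covers} the two edges bounding its corner, and an edge is \emph{movable} in a state if it is covered twice. The two markers covering a movable edge lie on opposite sides of it. Moving both across the edge gives another state; this is Kauffman's clock move \cite{kau83}.

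Along either half of an overstrand, the weight of the corner on the left exceeds the weight on the right by $\frac12$. Along an understrand the reverse holds. Since the diagram is alternating, a clock move changes the degree by $\pm1$.

We count states with few movable edges by means of height functions (cf.~\cite{pro02}).

\begin{lemma}\label{lem:frozen}
For $1\le m\le n$, at most $(13n/m)^{2m}$ states have at most $m$ movable edges.
\end{lemma}

\begin{proof}
For each member of the family, let $\mathcal H\subset S^2$ be the bipartite graph with an edge from a crossing to a region for each corner. Its faces are quadrilaterals, one for each edge of the diagram. States are perfect matchings of $\mathcal H$ with the starred vertices removed.

Every corner of an unstarred region $v$ is used by some state. Indeed, the Tait graph containing $v$ stays connected when $v$ is removed, so it has a spanning tree in which $v$ is a leaf attached by any prescribed edge.

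Regard states as $1$-chains, and fix a state $\sigma_0$. For each state $\sigma$ there is a unique integer function $h_\sigma$ on faces which vanishes on the root faces and has boundary $\sigma-\sigma_0$. It vanishes on every face with a starred vertex, and its values on adjacent faces differ by at most one. We claim that $\sigma$ is determined by its set of movable edges, together with the values of $h_\sigma$ on the corresponding faces.

Suppose $\sigma\ne\sigma'$ have the same data. After exchanging them if necessary, $g=h_\sigma-h_{\sigma'}$ has a positive maximum. Reverse all edges of $\mathcal H$ which are not in $\sigma$. Then $\sigma-\sigma'$ is a sum of directed edges, so $g$ does not decrease when we cross an edge from right to left. Start at a face where $g$ is maximal, and cross edges from right to left for as long as possible.

The faces we visit have $g>0$, so they have no starred vertex. Each of their edges lies on a directed cycle: for an edge outside $\sigma$, compare $\sigma$ with a state containing it; for an edge in $\sigma$, use the cycle through an adjacent edge of the face. Our walk therefore never returns to a face, since it would then have nonzero intersection number with a cycle in $S^2$. So it stops at a face whose boundary is directed. This face corresponds to a movable edge of $\sigma$ and has $g>0$, a contradiction.

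There are at most $(2en/m)^m$ sets of at most $m$ edges. In each member, all faces can be visited by a closed walk from the root face, and these walks have total length at most $4n$. The heights of the chosen faces, listed in order of first visit and preceded by $0$, thus have total variation at most $4n$. This leaves at most $2^m\binom{4n+m}{m}\le(10en/m)^m$ possibilities. Finally, $20e^2<13^2$.
\end{proof}

\begin{defn}
For an integer $\nu\ge2$, the index $k$ is \emph{$\nu$-mobile} if at most $a_k/\nu$ states of degree $k$ have fewer than $96\nu$ movable edges.
\end{defn}

By Lemma \ref{lem:frozen} and the bound $a_k\le2^n$,
\begin{equation}\label{eq:mobile}
\log a_k\ge200\,\nu\log n\quad\Longrightarrow\quad k\text{ is $\nu$-mobile}.
\end{equation}

\subsection{From coarse bounds to ratios}

Put $\pi_k=a_k/(a_k+a_{k+1})$, so that Fox's inequality reads $\pi_k\le\frac12$.

\begin{prop}\label{prop:ratio}
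Suppose $k<d$ is $\nu$-mobile.
\begin{enumerate}[label=(\roman*)]
\item We have $\nu\le d$ and $\pi_k\le(k+4)/\nu$.
\item If $t>0$ and $\sum_{j\le k}a_jt^j\le\Lambda a_kt^k$, then
$$\pi_k\le\frac t{1+t}+\sqrt{\frac{\log(\Lambda\nu)}\nu}+\frac5\nu.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let each crossing choose one of its four edges, uniformly and independently, and let $J$ be the set of edges chosen from both ends. No two edges of $J$ share a crossing. So clock moves at edges of $J$ commute, and they do not change which edges of $J$ are movable. They partition the states into cubes, and a cube of dimension $r$ contributes $t^h(1+t)^r$ to $A$ for some $h\ge0$.

Keep only the cubes of dimension at least $\nu$, and average over $J$. This gives a polynomial
$$B=\sum_jb_jt^j=\sum_{h\ge0}\beta_h\,t^h(1+t)^\nu\preceq A,\qquad\beta_h\ge0.$$
A crossing meets at most two movable edges. A state with at least $96\nu$ movable edges therefore has $32\nu$ disjoint ones, and these lie in $J$ independently with probability $1/16$. By Chernoff's bound, the state is discarded with probability at most $e^{-\nu/4}\le2/\nu$. Hence $B\ne0$, so $\nu\le d$, and
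$$b_k\ge(1-3/\nu)a_k.$$

Now $b_k=\sum_{i\le k}\beta_{k-i}\binom\nu i$, and
$$\binom\nu i=\frac{i+1}{\nu+1}\left(\binom\nu i+\binom\nu{i+1}\right).$$
So for any $y\ge0$, the terms with $i\le y$ contribute at most $\frac{y+1}\nu(a_k+a_{k+1})$ to $b_k$. Taking $y=k$ proves (i).

For (ii), take $y=\nu t/(1+t)+\sqrt{\nu\log(\Lambda\nu)}$. By Hoeffding's inequality, the terms of $(1+t)^\nu$ of degree greater than $y$ carry at most a fraction $(\Lambda\nu)^{-2}\le\frac14$ of its value. So for $i>y$,
$$\binom\nu it^i\le2(\Lambda\nu)^{-2}\sum_{j\le i}\binom\nu jt^j.$$
It follows that the terms with $i>y$ contribute at most
$$2(\Lambda\nu)^{-2}\sum_{j\le k}b_jt^{j-k}\le a_k/\nu$$
to $b_k$. Thus $(1-4/\nu)a_k\le\frac{y+1}\nu(a_k+a_{k+1})$, which gives (ii).
\end{proof}

\section{Small Coefficients}\label{sec:few}

The criterion \eqref{eq:mobile} says nothing when $a_k$ is small, as happens for the $(2,n)$ torus links or near the ends of the sequence. This section supplies the missing estimates.

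\subsection{States with few neutral crossings}

\begin{lemma}\label{lem:neutral}
Suppose every state of a family of degree $k$ or $k+1$ has at most $q$ neutral crossings. Then
$$(n+d-2k-q)\,a_k\le(n+d-2k+q)\,a_{k+1}.$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:resolve} applies to each crossing $x$ of a prime diagram, and so gives $tN_x+P_x\preceq A$ for the family. Take the coefficient of $t^{k+1}$ and sum over $x$:
$$\sum_{\deg\sigma=k}n_-(\sigma)\le\sum_{\deg\sigma=k+1}\big(n-n_+(\sigma)\big).$$
By \eqref{eq:counts}, the summands on the left equal $\frac12(n+d-2k-n_0)$, and those on the right equal $\frac12(n+d-2k-2+n_0)$.
\end{proof}

\begin{lemma}\label{lem:det}
Every state of a lean family has $n_0\le10\log_2A(1)$.
\end{lemma}

\begin{proof}
It suffices to treat a single lean diagram $D$. Let $R$ count its regions with at least three corners, and let $s_2$ count its Seifert circles with two crossings. A bigon with a side corner is bounded by a Seifert circle, so $n_0\le R+s_2$. Counting spanning trees of $\Gamma$ gives $\det D\ge2^{s_2}$, except for the Hopf diagram. In all cases $s_2\le2\log_2\det D$.

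A Tait graph of $D$ has no cut vertex, so its vertices can be ordered so that each, apart from the first and last, has both an earlier and a later neighbor \cite{lec67}. Suppose $\alpha_v$ edges lead from $v$ to earlier vertices and $\omega_v$ to later ones. Choosing a backward edge at every vertex but the first gives a spanning tree, and likewise for forward edges. Thus $(\det D)^2\ge\prod\alpha_v\omega_v$, with the product over all vertices but the first and last. Each vertex of degree at least three in this product contributes at least $2$.

Applying this to both Tait graphs gives $4\log_2\det D\ge R-4$. Since $\det D\ge2$, we conclude that $R\le8\log_2\det D$.
\end{proof}

\subsection{States of low degree}

\begin{prop}\label{prop:structure}
There is an absolute constant $\kappa\in(0,1)$ with the following property. Suppose a lean family has a state of degree $k$ with at most $m$ movable edges, where $k+m\le\kappa s$. Then $a_0\ge2^{\kappa s/\log s}$.
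\end{prop}

\begin{proof}
Put $p=\lceil\kappa s/\log s\rceil$. It suffices to find a subgraph of $\Gamma$ whose blocks are $p$ cycles of length at least four. Indeed, we may then add bridges until the subgraph spans and connects each component of $\Gamma$, and resolve all other crossings. Lemma \ref{lem:resolve} and (S4) give $a_0\ge2^p$.

Fix the given state, let $Q\subset\Gamma$ be its graph of neutral crossings, and put $u=k+m$.

\smallskip\noindent\emph{Step 1: most circles have a standard form.}
There are $2n$ edges, and they are covered $2n$ times in total. So at most $m$ edges are uncovered. At a crossing on a Seifert circle $S$, a top marker covers just the outgoing edge of $S$, and a bottom marker covers just the incoming edge. A side marker covers both or neither, and we call the crossing \emph{full} or \emph{empty} on $S$ accordingly. A neutral crossing is full on one of its circles and empty on the other.

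By \eqref{eq:low}, all but $O(u)$ circles have every edge covered exactly once and meet no marker of weight $\frac12$. Such a circle has equally many full and empty crossings, so its degree in $Q$ is even and at least two. Call it \emph{plain} if this degree is exactly two. Since $Q$ has at most $s+2k$ edges,
\begin{equation}\label{eq:excess}
\sum_S\max(\deg_QS-2,\,0)=O(u).
\end{equation}
In particular all but $O(u)$ circles are plain. Root edges are uncovered, so each component of $Q$ contains a circle which is not plain.

Follow a plain circle along its orientation. Between its full crossing and its empty crossing every marker is a top marker, so these crossings are negative. Between the empty crossing and the full one every marker is a bottom marker, so these crossings are positive. By (S2), (S3) and primeness, all crossings on the circle lie on one side and have one sign. The empty crossing comes immediately after the full one if this sign is positive, and immediately before it otherwise.

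\smallskip\noindent\emph{Step 2: a third neighbor.}
Let $S$ be plain. Let its empty crossing $x$ lead to $S'$ and its full crossing $z$ lead to $S''$, and suppose $S'$ and $S''$ are plain. We claim that $S$ is adjacent in $\Gamma$ to some other circle.

First, $S'\ne S''$, since otherwise $S$ and $S'$ would form a component of $Q$. By leanness, $S$ therefore has a third crossing. Assume the crossings are positive; in the negative case we read all circles backward. Let $y$ be the crossing after $x$ on $S$, which is not neutral.

Suppose $y$ leads to $S'$. The arcs of $S$ and $S'$ from $x$ to $y$ bound a disk on the side of these circles where their crossings lie. The arc of $S$ has no crossing in its interior. The arc of $S'$ has one, namely the empty crossing of $S'$, which immediately follows $x$. So the part of the diagram in this disk is attached to $S'$ alone. As the other side of $S'$ has no crossings, this part can be enclosed by a curve meeting the diagram twice, contradicting primeness.

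Thus $y$ does not lead to $S'$. In the same way, the crossing $y'$ before $z$ on $S$ does not lead to $S''$. If the claim failed, the crossings $z,x,y,y'$ would occur in this cyclic order on one side of $S$, and would lead to $S'',S',S'',S'$. This is impossible in the plane.

\smallskip\noindent\emph{Step 3: finding cycles.}
Let $\Gamma_0$ be the simple graph underlying $\Gamma$. It is bipartite, so its cycles have length at least four. If it has $p$ vertex-disjoint cycles, we are done. Otherwise, by the Erd\H os--P\'osa theorem \cite{ep65}, some set of $O(p\log p)=O(\kappa s)$ vertices meets every cycle. Add all circles which are not plain, and call the resulting set $Y$. Then $|Y|=O(\kappa s)$, and $\Gamma_0-Y$ is a forest.

The components of $Q-Y$ are paths, each joined to $Y$ by two edges of $Q$. By \eqref{eq:excess} there are $O(\kappa s)$ of them. They cover the forest $\Gamma_0-Y$, so this forest has only $O(\kappa s)$ further edges. Step 2 now shows that all but $O(\kappa s)$ vertices on these paths have a neighbor in $Y$. We can thus choose $s/3-O(\kappa s)$ disjoint triples of consecutive vertices on the paths, such that every chosen vertex has a neighbor in $Y$.

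At most $2|Y|$ triples have three or more distinct neighbors in $Y$. To see this, contract those triples, and recall that a simple planar bipartite graph has at most twice as many edges as vertices. In each remaining triple two vertices share a neighbor in $Y$, which gives a cycle with exactly one vertex in $Y$. These cycles are disjoint outside $Y$, so they are the blocks of their union. If $\kappa$ is small enough, there are at least $s/4\ge p$ of them.
\end{proof}

\section{Trapezoidality and Log-Concavity Results}\label{sec:proofs}

We now prove the remaining statements from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The inequality is linear in $A$. By Lemma \ref{lem:lean} we may therefore work with a lean family, so that $d\le n\le4d$. By part (ii), we may assume $n$ is large. Put
$$\nu=\lceil\sqrt n\,\rceil,\qquad\eps=C_2\,n^{-1/4}\sqrt{\log n},$$
where $C_2$ is a large absolute constant. If every state of degree $k$ or $k+1$ has at most $\eps n$ neutral crossings, then Lemma \ref{lem:neutral} gives $a_k/a_{k+1}\le(1+\eps)/(1-\eps)$, as required.

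Otherwise, Lemma \ref{lem:det} and \eqref{eq:low} give
$$\log_2A(1)\ge\eps n/10,\qquad s+2k+2\ge\eps n.$$
We claim that $k$ is $\nu$-mobile. If $k\ge\kappa s/2$, then $k\ge\kappa\eps n/5$. In this case \eqref{eq:large} yields
$$\log a_k\ge\frac{\kappa\eps^2n}{100}-O(\sqrt n\log n)\ge200\,\nu\log n,$$
provided $C_2$ is large enough, and \eqref{eq:mobile} applies.

If $k<\kappa s/2$, then $s\ge\eps n/3$, so $k+96\nu\le\kappa s$. The claim is immediate when every state of degree $k$ has at least $96\nu$ movable edges. If some state has fewer, then Proposition \ref{prop:structure} and part (ii) give
$$a_k\ge\frac{a_0}{20d^2}\ge\frac{2^{\kappa s/\log s}}{20d^2},$$
and \eqref{eq:mobile} applies again. This proves the claim.

By part (ii), the hypothesis of Proposition \ref{prop:ratio} (ii) holds with $t=1$ and $\Lambda=1+20d^2$. Hence $\pi_k\le\frac12+O(n^{-1/4}\sqrt{\log n})$, which is the desired bound.
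\end{proof}

In the remaining proofs we use a reduced alternating diagram of $K$ and its family of prime summands, so $n=c$. The numbers $t_k$ and $\Lambda$ are those of Proposition \ref{prop:tilt}.

\begin{proof}[Proof of Theorem \ref{thm:lc} (ii)]
Choose $\delta>0$ small in terms of $\eps$, and suppose first that $\det K\le e^{\delta c}$. Write $A$ as a sum of polynomials of lean families. By Lemma \ref{lem:det}, each of their states has at most $15\delta c$ neutral crossings. Each family has at least $d$ crossings, so Lemma \ref{lem:neutral} gives
$$\frac{a_k}{a_{k+1}}\le\frac{2\eps+15\delta}{2\eps-15\delta}\qquad(\eps c\le k\le d-1-\eps c).$$
By symmetry the same bound holds for $a_{k+1}/a_k$. This suffices when $\delta$ is small.

Now suppose $\det K>e^{\delta c}$, and let $\eps c\le i\le d-\eps c$. By \eqref{eq:large} and symmetry, $\log a_i\ge\eps\delta c/2$ for large $c$. So $i$ is $\lceil c^{3/4}\rceil$-mobile. Also
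$$\max(1,t_i^d)\le A(t_i)\le\Lambda\,2^c\,t_i^i,$$
so $|\log t_i|=O(1/\eps)$. Proposition \ref{prop:ratio} (ii) then gives $a_i/a_{i+1}\le(1+o(1))t_i$ as $c\to\infty$, uniformly in $K$ and $i$. By symmetry we may apply the same proposition at the index $d-i$ with $t=1/t_i$, which gives $a_i/a_{i-1}\le(1+o(1))/t_i$. Therefore
$$\frac{a_j}{a_{j+1}}\cdot\frac{a_{k+1}}{a_k}\le(1+o(1))\frac{t_j}{t_{k+1}}\le1+o(1),$$
as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $H\le a_k\le2^c$, we may assume $c$ is large by taking $C$ large. By \eqref{eq:mobile}, the index $k$ is $\lceil c^{5/6}\rceil$-mobile. Choose $i\ge d/2$ with $a_i\ge\det K/(d+1)$. The inequality $a_it_k^i\le\Lambda a_kt_k^k$ gives $t_k^{i-k}\le(d+1)\Lambda/H$, and hence
$$\log t_k\le-c^{-1/6}\log c.$$
Proposition \ref{prop:ratio} (ii) now shows that
$$\pi_k\le\tfrac12-\tfrac15c^{-1/6}\log c+O\big(c^{-1/6}\sqrt{\log c}\big),$$
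which is less than $\frac12$ for large $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
By Lemma \ref{lem:frozen} we can choose $\delta>0$ so that, for large $c$, every index with $a_k\ge e^{\eps c/2}$ is $\nu$-mobile for $\nu=\lceil4\delta c\rceil$. The index of a largest coefficient is such an index, so $d\ge4\delta c$ by Proposition \ref{prop:ratio} (i).

Let $c^{9/10}\le k\le\delta c$, so that $k<d/2$. If $a_k\ge e^{\eps c/2}$, then Proposition \ref{prop:ratio} (i) gives $\pi_k<\frac12$. Otherwise $a_k\le\det K/H$, while \eqref{eq:large} gives $a_k\ge H$. In this case the result follows from Theorem \ref{thm:exact}.
\end{proof}

\end{document}
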